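# A short proof of the Najnudel–Nikeghbali limit theorem for randomized permutation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Najnudel and Nikeghbali found the microscopic limit of the spectrum of an Ewens permutation matrix whose nonzero entries are replaced by i.i.d. points of the unit circle. We give a short, self-contained proof in full generality. Conditionally on the limiting cycle frequencies, the products of the entries along any fixed finite family of cycles form a lazy random walk on a torus, so their limit law follows from one Fourier coefficient. The same conditioning gives the authors' almost sure limit for the empirical spectral measure in a few lines.

## 1. Statements

Fix $\theta>0$. Let $\sigma_N$ be an Ewens permutation of $\{1,\dots,N\}$: the probability of a permutation with $k$ cycles is proportional to $\theta^k$. Let $z_1,z_2,\dots$ be i.i.d. in $\mathbb C^*$ and independent of the permutations. Put
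$$(M_N)_{jk}=z_j\mathbf 1_{j=\sigma_N(k)}.$$
Splitting $M_N$ into cyclic blocks gives
$$\det(wI-M_N)=\prod_{\text{cycles }C}\Big(w^{|C|}-\prod_{j\in C}z_j\Big).\tag{1}$$

Let $V_1,V_2,\dots$ be i.i.d. with density $\theta(1-x)^{\theta-1}$ on $(0,1)$, and set
$$p_m=V_m\prod_{i<m}(1-V_i).$$
The sequence $p=(p_m)$ has the GEM$(\theta)$ law. Its decreasing rearrangement has the Poisson–Dirichlet law.

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. When $|z_j|=1$, write $z_j=e(X_j)$ with $X_j\in\mathbb T$, and put
$$X=X_1,\qquad Q(\varepsilon)=\sup_{a\in\mathbb T}\mathbb P(\|X-a\|\le\varepsilon).$$
Let $r$ be the least positive integer with $rX=0$ almost surely, or $r=\infty$ if there is none. Let $\chi_1,\chi_2,\dots$ be i.i.d. and independent of $p$, uniform on $\{0,\frac1r,\dots,\frac{r-1}r\}$ if $r<\infty$ and uniform on $\mathbb T$ if $r=\infty$. In both cases, for $k\in\mathbb Z$,
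$$\mathbb E\,e(k\chi_1)=\begin{cases}1&\text{if }kX=0\text{ a.s.},\\0&\text{otherwise.}\end{cases}\tag{2}$$

Let $\tau_N$ be the point measure on $\mathbb R$ whose mass at $x$ is the multiplicity of $e(x/N)$ as an eigenvalue of $M_N$. Define
$$\tau=\sum_{m\ge1}\sum_{k\in\mathbb Z}\delta_{(k+\chi_m)/p_m}.$$
Ranking the $p_m$ does not change the law of $\tau$. A *test function* is a continuous, compactly supported $f:\mathbb R\to[0,\infty)$, and $\tau(f)$ means $\int f\,d\tau$.

The main limit theorem of Najnudel and Nikeghbali is the following [NN, Proposition 4.5]. We use the numbering of the arXiv version throughout.

**Theorem 1.** *Let $|z_j|=1$. Assume that $r<\infty$, or that*
$$Q(\varepsilon)=O(|\log\varepsilon|^{-v})\quad\text{as }\varepsilon\to0,\text{ for some }v>1.\tag{H}$$
*Then, for every test function $f$, $\tau_N(f)\to\tau(f)$ in law in $[0,\infty]$. If $r<\infty$ and $f(0)>0$, then $\tau(f)=\infty$ a.s., so $\tau_N(f)\to\infty$ in probability. Otherwise $\tau(f)<\infty$ a.s.*

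We also prove their two principal almost sure results [NN, Propositions 3.1 and 4.1]. For these, $(\sigma_N)$ is an Ewens *virtual permutation*: each $\sigma_N$ is Ewens and is obtained from $\sigma_{N+1}$ by deleting $N+1$ from its cycle.

**Theorem 2.** *Let $(\sigma_N)$ be an Ewens virtual permutation.*

*(a) Let $z_1$ have any law on $\mathbb C^*$ such that $\log|z_1|$ is integrable. Almost surely, the empirical eigenvalue distribution $\mu_N$ of $M_N$ converges weakly to the uniform law $\nu$ on the circle $|w|=R$, where $R=\exp\mathbb E\log|z_1|$.*

*(b) Let $z_j=1$. Almost surely, for every test function $f$,*
$$\tau_N(f)\longrightarrow\sum_{m\ge1}\sum_{k\in\mathbb Z}f(k/p_m),$$
*where the $p_m$ are realized as the limits of the cycle lengths divided by $N$.*

## 2. Earlier proofs and what is new

The only proof of Theorem 1 in full generality that I know is the original one. Its main difficulty is to show that the phases of the long cycles become uniform and independent of the lengths. Conditioning on the lengths does not suffice, since the law of $X_1+\dots+X_\ell$ need not converge (take $X=1/2$). The proof in [NN] overcomes this with three lemmas:

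- a Cesàro limit theorem for convolution powers (Lemma 4.3);
- a local ratio estimate for the joint law of the cycle lengths on windows $[q^2,(q+1)^2)$ (Lemma 4.7);
- an averaging argument over these windows (Lemma 4.8).

It then uses a smooth cutoff, and Doob's inequality for a submartingale, to pass to all cycles. The case of an infinite limit needs a separate argument with the Feller coupling and a divergent series.

Later papers treat particular entry laws. Bahier [B1, B2] studies uniform entries and ordinary permutation matrices. In [B1] he works conditionally on the cycle frequencies and also zooms in at irrational angles of finite type, which amounts to taking constant entries. Tsou [T] treats such angles by a local limit theorem and discrepancy bounds, and also treats rational angles.

**The new proof** conditions on the frequencies and keeps both the cycle memberships and the entries random. The vector of phases is then a sum of $N$ i.i.d. steps, each of which is zero with positive probability. This laziness removes periodicity for every entry law at once, and the single identity (5) below replaces all three lemmas. The infinite case follows by positivity, and the short cycles are controlled by Markov's inequality. No local estimate, Feller coupling, martingale or cutoff is used. The only fact needed about Ewens permutations is proved in Section 3.

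The argument also gives Theorem 1 conditionally on $p$. A supplement, Section 6, weakens (H) to $Q(\varepsilon)=o(1/|\log\varepsilon|)$. It is not needed for Theorems 1 and 2.

**Borrowed ideas.** The sampling representation is Kingman's paintbox [K]. It also appears in [NN, Section 2], where it is proved by a longer moment calculation. The recursion by which we prove it is standard for regenerative compositions [G, GP]. The Fourier treatment of walks on compact groups goes back to Kawada and Itô [KI]. For constant entries, (5) is the multinomial characteristic function, which, as I recall, is also used in [B1]. The geometric threshold in Step 3 comes from [NN].

## 3. Cycles as classes of i.i.d. labels

Put $q=\theta/(1+\theta)$, so that $\mathbb Ep_m=(1-q)q^{m-1}$. The sum $\sum_m p_m$ is at most $1$ and has mean $1$. For fixed $\rho\in(\sqrt q,1)$, the sum $\sum_m\rho^{-2m}p_m$ has finite mean. Hence, almost surely,
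$$p_m>0,\qquad\sum_m p_m=1,\qquad p_m=O(\rho^{2m}).\tag{3}$$

Given $p$, draw i.i.d. labels $J_1,J_2,\dots$, equal to $m$ with probability $p_m$. Take $(p,J)$ independent of $(z_j)$. Let $\Pi$ be the partition of $\mathbb N$ into classes of equal label. Write $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$.

**Lemma.** *Let $\pi$ be a partition of an $n$-element set $S\subset\mathbb N$ into blocks $B_i$ of sizes $n_i$. The probability that $\Pi$ induces $\pi$ on $S$ is*
$$P(\pi)=\frac{w(\pi)}{(\theta)_n},\qquad\text{where }w(\pi)=\prod_i\theta\,(n_i-1)!.$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The probability that the elements of $S$ with label $1$ form a prescribed $a$-element set is the beta integral
$$\mathbb E\big[V_1^a(1-V_1)^{n-a}\big]=\frac{\theta\,a!\,(\theta)_{n-a}}{(\theta)_{n+1}}.$$
Given this set, the other labels, decreased by $1$, follow the same model built from $V_2,V_3,\dots$. For $\pi$ to occur, the set must be empty or one of the $B_i$. By the induction hypothesis,
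$$P(\pi)=\frac{\theta}{\theta+n}P(\pi)+\sum_i\frac{\theta\,n_i!\,w(\pi\setminus\{B_i\})}{(\theta)_{n+1}}=\frac{\theta}{\theta+n}P(\pi)+\frac{n\,w(\pi)}{(\theta)_{n+1}}.$$
Solving for $P(\pi)$ gives the formula. ∎

A block of size $n_i$ can be made into a cycle in $(n_i-1)!$ ways. So the cycle partition of $\sigma_N$ also has probabilities proportional to $w$, and therefore has the law of $\Pi$ restricted to $\{1,\dots,N\}$. For a virtual permutation this holds jointly in $N$, because each partition determines the earlier ones by restriction.

By (1), the spectra depend only on these partitions and the $z_j$. We may thus take the cycles to be the label classes.

**From now on, fix $p$ satisfying (3)**, and write $\mathbb P_p,\mathbb E_p$ for conditional probability and expectation. Under $\mathbb P_p$ the pairs $(J_j,z_j)$ are i.i.d. Put
$$\ell_{N,m}=\#\{j\le N:J_j=m\},\qquad y_{N,m}=\ell_{N,m}/N.$$
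Then $\mathbb E_p\,y_{N,m}=p_m$, and $y_{N,m}\to p_m$ a.s. by the law of large numbers.

## 4. Proof of Theorem 1

Let $f$ be a test function supported in $[-A,A]$, where $A>0$. For $y>0$ and $\gamma\in\mathbb T$, put
$$F(y,\gamma)=\sum_{k\in\mathbb Z}f\Big(\frac{k+\gamma}{y}\Big),\qquad F(0,\gamma)=0.$$
The sum is locally finite, so $F$ is continuous on $(0,\infty)\times\mathbb T$. Also, $F(y,\gamma)\ne0$ forces $y>0$ and $\|\gamma\|\le Ay$.

Let $\gamma_{N,m}=\sum_{j\le N:\,J_j=m}X_j$ be the phase of cycle $m$. By (1),
$$\begin{aligned}\tau_N(f)&=\sum_mW_{N,m},&W_{N,m}&=F(y_{N,m},\gamma_{N,m}),\\ \tau(f)&=\sum_mW_m,&W_m&=F(p_m,\chi_m).\end{aligned}$$
Let $T_{N,d}$ and $T_d$ be the respective partial sums over $m\le d$.

For the convergence in law, it suffices to prove
$$\mathbb E_p\,e^{-\tau_N(f)}\longrightarrow\mathbb E_p\,e^{-\tau(f)}.\tag{4}$$
Indeed, we can average (4) over $p$ by bounded convergence. Applying the result to $f,2f,3f,\dots$ gives convergence of all moments of the $[0,1]$-valued variables $e^{-\tau_N(f)}$, and hence convergence in law.

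### Step 1. Finitely many cycles

Fix $d$ and integers $k_1,\dots,k_d$, and set $k_m=0$ for $m>d$. The variables $U_j=e(k_{J_j}X_j)$ are i.i.d., so
$$\mathbb E_p\,e\Big(\sum_{m\le d}k_m\gamma_{N,m}\Big)=\mathbb E_p[U_1\cdots U_N]=(\mathbb E_pU_1)^N.\tag{5}$$
Now $|U_1|=1$, and $U_1=1$ with probability at least $p_{d+1}>0$. So either $U_1=1$ a.s., or $|\mathbb E_pU_1|<1$. The first case occurs exactly when $k_mX=0$ a.s. for every $m\le d$.

By (2), the limit of (5) is therefore the corresponding Fourier coefficient of $(\chi_1,\dots,\chi_d)$. Hence $(\gamma_{N,m})_{m\le d}\to(\chi_m)_{m\le d}$ in law. The $y_{N,m}$ tend to the positive constants $p_m$, so Slutsky's lemma and the continuity of $F$ give
$$T_{N,d}\longrightarrow T_d\quad\text{in law under }\mathbb P_p.\tag{6}$$

### Step 2. The upper bound and the infinite case

We have $\tau_N(f)\ge T_{N,d}$ and $T_d\uparrow\tau(f)$. So (6) yields
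$$\limsup_N\mathbb E_p\,e^{-\tau_N(f)}\le\lim_d\mathbb E_p\,e^{-T_d}=\mathbb E_p\,e^{-\tau(f)}.\tag{7}$$
If $r<\infty$ and $f(0)>0$, then almost surely infinitely many $\chi_m$ vanish, and each gives $W_m\ge f(0)$. Thus $\tau(f)=\infty$ a.s., and (7) already proves (4).

### Step 3. The lower bound

Two cases remain. In each we check that $\tau(f)<\infty$, and we find a function $\eta$ such that, for all sufficiently small $t$ and all $N,m$,
$$\mathbb P_p(W_{N,m}\ne0,\ y_{N,m}\le t)\le\eta(t).$$

- **$r<\infty$ and $f(0)=0$.** All phases are multiples of $1/r$. If $Ay<1/r$, the only possible point $(k+\gamma)/y$ in $[-A,A]$ is $0$, so $F(y,\gamma)=0$. Thus $W_m=0$ for large $m$, and we can take $\eta=0$.

- **(H) holds.** Then $X$ has no atoms, so $r=\infty$ and $\mathbb P_p(W_m\ne0)\le2Ap_m$. This is summable, so almost surely only finitely many $W_m$ are nonzero. For finite $N$, condition on the labels. If cycle $m$ is nonempty, condition also on all but one of its entries. The event $\|\gamma_{N,m}\|\le At$ then has probability at most $Q(At)$. So we can take $\eta(t)=Q(At)$.

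Take $t=\rho^m$. Markov's inequality gives, for all large $m$ and all $N$,
$$\mathbb P_p(W_{N,m}\ne0)\le p_m\rho^{-m}+\eta(\rho^m).$$
The first term is $O(\rho^m)$ by (3), and the second is $0$ or $O(m^{-v})$. Both are summable, so
$$\Delta_d:=\limsup_N\sum_{m>d}\mathbb P_p(W_{N,m}\ne0)\longrightarrow0\qquad(d\to\infty).\tag{8}$$
We have $\tau_N(f)=T_{N,d}$ unless $W_{N,m}\neq0$ for some $m>d$. Therefore, by (6),
$$\liminf_N\mathbb E_p\,e^{-\tau_N(f)}\ge\mathbb E_p\,e^{-T_d}-\Delta_d.$$
Letting $d\to\infty$ and combining with (7) proves (4), and with it Theorem 1. ∎

**Remark.** This section used nothing about $p$ except (3). So Theorem 1 holds for every model of random permutations whose cycle partition is sampled from frequencies satisfying (3), with those frequencies in the definition of $\tau$.

## 5. Proof of Theorem 2

We work under $\mathbb P_p$. Conservation of mass controls the short cycles: almost surely, for every $d$,
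$$\sum_{m>d}y_{N,m}=1-\sum_{m\le d}y_{N,m}\longrightarrow\sum_{m>d}p_m.\tag{9}$$

**(a)** By the law of large numbers, almost surely, for every $m$,
$$\frac1N\sum_{j\le N}\mathbf 1_{J_j=m}\log|z_j|\longrightarrow p_m\log R.$$
Divide by $y_{N,m}\to p_m>0$. By (1), the eigenvalues of cycle $m$ are then the vertices of a regular $\ell_{N,m}$-gon centred at $0$ whose radius tends to $R$, while $\ell_{N,m}\to\infty$.

Let $\nu_{N,m}$ be the uniform law on these vertices, and let $g:\mathbb C\to\mathbb R$ be bounded and continuous. By uniform continuity on compact sets, the Riemann sums $\nu_{N,m}(g)$ tend to $\nu(g)$, however the polygons are rotated. Since $\mu_N=\sum_m y_{N,m}\nu_{N,m}$, with the sum over nonempty cycles, we have for fixed $d$ and large $N$
$$|\mu_N(g)-\nu(g)|\le\sum_{m\le d}|\nu_{N,m}(g)-\nu(g)|+2\sup|g|\sum_{m>d}y_{N,m}.$$
Let $N\to\infty$ using (9), and then let $d\to\infty$.

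**(b)** If $f(0)>0$, the claimed limit is infinite. Also $\tau_N(f)$ is at least $f(0)$ times the number of cycles, which tends to infinity because every label eventually appears.

If $f(0)=0$ and $f$ is supported in $[-A,A]$, then $F(y,0)=0$ for $y<1/A$. Choose $d$ with $\sum_{m>d}p_m<1/A$. By (9), for all large $N$,
$$\tau_N(f)=\sum_{m\le d}F(y_{N,m},0).$$
This tends to $\sum_{m\le d}F(p_m,0)=\sum_{m\ge1}F(p_m,0)$.

In both parts the exceptional null set does not depend on $g$ or $f$. Averaging over $p$ finishes the proof. ∎

## 6. Supplement: a weaker hypothesis

**Proposition 3.** *Theorem 1 remains true if (H) is replaced by $Q(\varepsilon)=o(1/|\log\varepsilon|)$.*

*Proof.* Again $X$ has no atoms, and only (8) needs a new argument. Let $S_\ell=X_1+\dots+X_\ell$. Fix $B\ge1$ and put $L=B\log N$. We claim that, for large $N$ and all $1\le\ell\le N$,
$$\mathbb P\big(\|S_\ell\|\le A\ell/N\big)\le\frac{20A\ell}{N}+\frac{10}{L}.\tag{10}$$
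For $\ell\le\sqrt N$ this holds because the left side is at most $Q(A/\sqrt N)=o(1/\log N)$.

Let $\ell>\sqrt N$ and $\delta=N^{-1/8}$. For an integer $1\le k\le L$, choose $a\in\mathbb T$ with $\mathbb E\,e(kX-a)=|\mathbb E\,e(kX)|$. The set $\{x:\|kx-a\|\le\delta\}$ is a union of $k$ arcs of radius at most $\delta$. So $X$ lies in it with probability at most $LQ(\delta)$, which is at most $1/2$ for large $N$. Since $1-\cos2\pi x\ge8\|x\|^2$, we get $|\mathbb E\,e(kX)|\le1-4\delta^2$. Hence
$$|\mathbb E\,e(kS_\ell)|\le\exp(-4N^{1/4})\le1/L.$$

Put $K=\lfloor\min(L,N/(2A\ell))\rfloor$. If $K=0$, then (10) is trivial. Otherwise consider the normalized Fejér kernel
$$D(x)=\Big|\frac1K\sum_{k=0}^{K-1}e(kx)\Big|^2.$$
It is at least $4/\pi^2$ when $\|x\|\le1/(2K)$, and $A\ell/N\le1/(2K)$. Expanding the square gives $\mathbb E\,D(S_\ell)\le1/K+1/L\le2/K$. By Markov's inequality, the probability in (10) is at most $5/K\le10\max(1/L,\,2A\ell/N)$. This proves (10).

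Conditioning on the labels and applying (10) gives
$$\mathbb P_p(W_{N,m}\ne0)\le20Ap_m+\frac{10}{L}\,\mathbb P_p(\ell_{N,m}\ge1).$$
By (3),
$$\sum_m\mathbb P_p(\ell_{N,m}\ge1)\le\sum_m\min(1,Np_m)\le C_p\log N$$
for $N\ge2$, where $C_p$ does not depend on $N$ or $B$. Therefore
$$\Delta_d\le20A\sum_{m>d}p_m+\frac{10C_p}{B}.$$
Letting $B\to\infty$ and then $d\to\infty$ proves (8). ∎
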